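\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}

\begin{document}
\title{Stationary systems of branching L\'evy particles are max-stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider infinite systems of particles on the line which move independently and may branch, and we determine all such systems that are stationary when viewed from the right-most particle. The law of the displacements is an arbitrary non-lattice law. Nothing is assumed about its tails or about the density of particles. If $\gamma$ is the log-Laplace transform of the mean offspring measure, then the stationary laws are exactly the mixtures of a family of max-stable systems indexed by those $\theta>0$ for which $\gamma(\theta)<\infty$ and $\theta\gamma'(\theta)\geq\gamma(\theta)$. Without branching, these are the systems underlying the L\'evy--Brown--Resnick processes, and our result removes the regularity assumptions from a theorem of Ruzmaikina and Aizenman. With branching, we obtain all fixed points having a right-most particle, including the critical one of infinite intensity. This extends a theorem of Chen, Garban and Shekhar on branching Brownian motion. Both results follow from a classification of all systems with an infinite past, stationary or not.
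\end{abstract}
\maketitle

\section{Statement of results}
\subsection{Introduction}
Let particles start from the points of a Poisson point process (PPP) on $\R$ with intensity $\e^{-x}\dd x$ and move independently according to a L\'evy process $\xi$ with $\E \e^{\xi(1)}=1$. The law of the configuration does not change with time, and the position of the right-most particle is a stationary max-stable process. This was found by Brown and Resnick~\cite{BR} for Brownian motion and by Stoev~\cite{Sto} in general. Engelke and Kabluchko~\cite{EK} continued these systems to negative times by means of the dual process and called the resulting maxima \emph{L\'evy--Brown--Resnick} processes. They also obtained them as limits of maxima of independent L\'evy processes. Further examples were recently built in~\cite{Sch}.

In these constructions the Poisson structure is put in by hand. Two questions arise.
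\begin{enumerate}
\item[(i)] Is this structure forced by stationarity, even if the system is only required to be stationary as seen from its right-most particle?
\item[(ii)] What are the stationary systems if the particles branch?
\end{enumerate}

Concerning~(i), stationarity in a fixed frame was treated by Liggett~\cite{Lig}. In the moving frame, Ruzmaikina and Aizenman~\cite{RA} gave an affirmative answer for increments with a density and all exponential moments, among configurations of at most exponential growth. See~\cite{AA,Shk} for variants and for some further classes of increments.

Concerning~(ii), Kabluchko~\cite{Kab} classified, in a fixed frame, the invariant point processes of a branching random walk that have locally finite intensity. This leaves out the critical case, which is the one arising at the tip of a branching population~\cite{ABBS,ABK,Mad}. Chen, Garban and Shekhar~\cite{CGS} found all fixed points with a right-most particle for branching Brownian motion, using Bramson's asymptotics for the F--KPP equation. To our knowledge, no such result was available for other motions, and none in the moving frame even for branching Brownian motion.

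We answer both questions for every non-lattice motion. The first part of the proof adapts the approach of~\cite{Lig,RA}: seen from the remote past the system is Poissonian, and its intensity solves a convolution equation. With branching, the points of this PPP are whole genealogical trees, and the main task is to identify their law. We show that ancestral lines escape to $-\infty$. This gives them a renewal structure from which both uniqueness and non-existence follow. No asymptotics for the maximum of a branching random walk are needed. We borrow the backward trees of Kallenberg~\cite{Kal}, the spinal change of measure of Lyons~\cite{Lyo}, the ladder construction of Tanaka~\cite{Tan}, and the idea of Dekking and Host~\cite{DH} of deducing tightness from a bound on the advance of the maximum.

The paper is organized as follows. Section~\ref{ss:model} describes the model and Section~\ref{ss:constr} constructs its max-stable systems. The classification results are stated in Sections~\ref{ss:class} and~\ref{ss:eternal}, and a convergence result in Section~\ref{ss:conv}. The proofs occupy Sections~\ref{s:hom}, \ref{s:class} and~\ref{s:conv}.

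\subsection{The particle systems}\label{ss:model}
A \emph{configuration} is a non-zero counting measure $\omega$ on $\R$ with $\omega(y,\infty)<\infty$ for all $y$. Its right-most point is the \emph{leader}. In one time step, every particle, at $x$ say, is replaced by children at $x+z_1,\ldots,x+z_N$. The \emph{broods} $(N;z_1,\ldots,z_N)$ of different particles are i.i.d. Throughout the paper we assume:
\begin{enumerate}
\item[(A1)] $N\geq 1$ and $\E N^2<\infty$.
\item[(A2)] Given $N$, each $z_c$ has the same law $\mu$, which does not depend on $N$. The $z_c$ may be arbitrarily dependent.
\item[(A3)] $\mu$ is non-lattice, that is, not concentrated on a set $a+h\Z$.
\end{enumerate}
The case $N\equiv1$ is that of independent random walks or L\'evy particles. The assumptions also cover branching random walks with i.i.d.\ displacements, and all branching random walks with a fixed number of children and non-lattice mean measure (list the children in random order). Finally, they cover particles which follow a L\'evy process $\xi$ with non-lattice $\xi(1)$, split in two at a constant rate, and are observed at integer times.

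Put $m=\E N$ and
\[
\gamma(\theta)=\log\Big(m\int \e^{\theta z}\mu(\dd z)\Big),\qquad
\Theta=\{\theta>0\colon \gamma(\theta)<\infty,\ \theta\gamma'(\theta)\geq\gamma(\theta)\}.
\]
Here $\gamma'(\theta)\in(-\infty,\infty]$ is the mean of the probability measure proportional to $\e^{\theta z}\mu(\dd z)$. Since $\gamma$ is strictly convex, $\Theta$ is an interval, possibly empty, on which the \emph{speed} $v(\theta)=\gamma(\theta)/\theta$ is strictly increasing.

\subsection{Branching L\'evy--Brown--Resnick systems}\label{ss:constr}
A \emph{history} $\omega=(\omega_t)_{t\in\Z}$ is a sequence of configurations together with the list of children of each particle. Enumerating the particles of each $\omega_t$ from right to left, with ties broken at random, we regard histories as points of a standard Borel space. We write $L_t$ for the position of the leader at time $t$, and $x_p$ for the position of a particle $p$. A history is a \emph{tree} if any two of its particles have a common ancestor. Every history splits into trees.

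A measure $Q$ on histories has the \emph{branching property} if $Q[L_t>y]<\infty$ for all $t,y$ and if, given the history up to any time $t$, the particles evolve afterwards as in Section~\ref{ss:model}. Let $Q^{t,y}$ be the image of $Q$ under the space-time shift taking $(t,y)$ to the origin.

\begin{theo}\label{t:hom}
Let $\theta>0$ and $\gamma(\theta)<\infty$. Consider measures $Q$ on trees which have the branching property and satisfy
\begin{equation}\label{e:hom}
Q[L_0>0]=1,\qquad Q^{t,y}=\e^{t\gamma(\theta)-\theta y}\,Q\quad\text{for all } t\in\Z,\ y\in\R .
\end{equation}
If $\theta\in\Theta$, there is exactly one such measure $Q_\theta$. If $\theta\notin\Theta$, there is none.
\end{theo}

Let us describe $Q_\theta$. The change of variables $(t,x)\mapsto(t,\theta x-t\gamma(\theta))$ preserves (A1)--(A3), so we may assume that
\begin{equation}\label{e:norm}
\theta=1,\qquad \gamma(1)=0 .
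\end{equation}
A \emph{step} is a brood with a distinguished child $c$. Define a probability measure on steps and two functions of a step by
\[
\sP[\,\cdot\,]=\E\sum_{c=1}^N \e^{z_c}\ind\{(N;z_1,\ldots,z_N;c)\in\cdot\,\},\qquad
X=z_c,\qquad B=\sum_{c'=1}^N\e^{z_{c'}-z_c}.
\]
The condition $\theta\in\Theta$ becomes $\sE X\geq0$. The \emph{line} of a particle is the sequence of steps which produced it, its parent, its grandparent, and so on. We write $X_k,B_k$ for the values at the $k$-th step and put $S_k=X_1+\cdots+X_k$. Thus the $k$-th ancestor of a particle at $x$ is at $x-S_k$. Define two measures on finite sequences of steps,
\begin{align*}
\Lambda_-&=\sum_{k\geq0}\sP^{\otimes k}[\,\cdot\,;\ S_k\leq S_j \text{ for } 0\leq j\leq k],\\
\Lambda&=\sum_{k\geq1}\sP^{\otimes k}[\,\cdot\,;\ 0<S_k\leq S_j\text{ for }1\leq j\leq k].
\end{align*}
By time reversal, the mass of $\Lambda$ is the probability that the random walk $S$ ever becomes positive. It equals $1$ if and only if $\sE X\geq0$. In that case put
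\begin{equation}\label{e:W}
W_*=\Lambda_-\otimes\Lambda\otimes\Lambda\otimes\cdots,
\end{equation}
where $\otimes$ stands for concatenation.

Now place a marked particle $p$ at time $t$ according to $\e^{-x}\dd x$ and choose its line according to $W_*$. Let $p$ and all the non-distinguished children along its line start independent branching random walks. This defines a measure $\Gamma_t$ on marked trees $(\omega,p)$. Up to a constant factor,
\begin{equation}\label{e:Q}
\int\Phi\,\dd Q_\theta=\int\Phi(\omega)\,\frac{\e^{x_p}}{\Sigma_0}\,\Gamma_0(\dd\omega,\dd p),
\qquad\text{where } \Sigma_t=\sum_{x\in\omega_t}\e^{x}.
\end{equation}

\begin{definition}
For $\theta\in\Theta$, the \emph{branching L\'evy--Brown--Resnick system} $\pi^\theta$ is the superposition of the trees of a PPP with intensity $Q_\theta$. The law of $\pi^\theta_0$ seen from its leader is denoted by $\mathcal E_\theta$.
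\end{definition}

By~\eqref{e:hom}, the system $\pi^\theta$ is stationary in the frame moving at speed $v(\theta)$. Moreover, the superposition of $n$ independent copies of $\pi^\theta$ has the law of $\pi^\theta$ translated by $\theta^{-1}\log n$. Hence
\[
\eta_\theta(t)=\theta L_t-t\gamma(\theta),\qquad t\in\Z,
\]
is a stationary max-stable process with standard Gumbel margins.

The total mass of $W_*$ is the mean time at which $S$ first becomes positive. Consequently, $\pi_0^\theta$ has locally finite intensity if and only if $\theta\gamma'(\theta)>\gamma(\theta)$. In that case Lemma~\ref{l:lines} below shows that $W_*$ is a multiple of $\sP^{\otimes\infty}$. For $N\equiv1$, a tree is therefore a path which follows the given walk forward in time and the dual walk backward in time. This is the construction of~\cite[Section~1.2]{EK}.

\subsection{Classification of stationary systems}\label{ss:class}
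Call the law of a configuration with leader at $0$ an \emph{equilibrium} if, after one time step, the particles a.s.\ form a configuration which, seen from its leader, has the original law.

The number of particles increases if there is branching, and independent walks drift apart. So the only equilibrium with finitely many particles is the single particle in the case $N\equiv1$. Our main result describes all the others.

\begin{theo}\label{t:main}
The equilibria with infinitely many particles are exactly the mixtures
\[
\int_\Theta\mathcal E_\theta\,\rho(\dd\theta),
\]
where $\rho$ is a probability measure on $\Theta$. The measure $\rho$ is determined by the equilibrium. Given $\theta$, the increments of the leader have the law of those of $v(\theta)t+\eta_\theta(t)/\theta$.
\end{theo}

Thus max-stability is a consequence of stationarity. In a fixed frame we obtain the following.

\begin{cor}\label{c:fixed}
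Let $w\in\R$. A random configuration $\pi_0$ evolves in one step into a configuration with the law of $\pi_0$ translated by $w$ if and only if $w=v(\theta)$ for some $\theta\in\Theta$ and $\pi_0$ has the law of $\pi_0^\theta$ translated by an independent random variable.
\end{cor}

\begin{ex}
\begin{itemize}
\item Let $N\equiv1$. Then $\Theta=\{\theta>0\colon\gamma(\theta)<\infty\}$, and $\pi_0^\theta$ is a PPP with intensity $\theta\e^{-\theta x}\dd x$. So the L\'evy--Brown--Resnick systems are the only infinite stationary systems of independent L\'evy particles, up to mixing. If $\mu$ has no positive exponential moment, there is none.
\item Let the particles split in two at rate $\beta>0$ and follow a totally skewed $\alpha$-stable process with $\log\E\e^{\theta\xi(1)}=c\theta^\alpha$, where $\alpha\in(1,2]$. Then $\Theta=[\theta_*,\infty)$ with $\theta_*^\alpha=\beta/(c(\alpha-1))$. For $\alpha=2$, Corollary~\ref{c:fixed} is the classification of~\cite{CGS}.
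\item Suppose that $\gamma$ is finite only up to some $\theta_*>0$. If $\theta_*\gamma'(\theta_*)=\gamma(\theta_*)<\infty$, there is exactly one equilibrium, even if $\gamma''(\theta_*)=\infty$. If $\theta_*\gamma'(\theta_*)<\gamma(\theta_*)<\infty$, there is none, although a single particle generates a front moving at the finite speed $v(\theta_*)$.
\end{itemize}
\end{ex}

\begin{rem}
For branching L\'evy particles, running $Q_\theta$ for an additional time $s\in(0,1)$ produces a multiple of a measure as in Theorem~\ref{t:hom}, hence a translate of $Q_\theta$. So the laws $\mathcal E_\theta$ are stationary in continuous time, and Theorem~\ref{t:main} also classifies the continuous-time equilibria.
\end{rem}

\subsection{Systems with an infinite past}\label{ss:eternal}
An \emph{eternal system} is a random history $(\pi_t)_{t\in\Z}$ whose law has the branching property. No stationarity is required. Let $\mathcal N$ be the set of non-zero measures $\nu$ on $\Theta$ such that
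\begin{equation}\label{e:F}
F_\nu(t,y):=\int\e^{t\gamma(\theta)-\theta y}\,\nu(\dd\theta)<\infty\qquad\text{for all } t\in\Z,\ y\in\R.
\end{equation}
For $\nu\in\mathcal N$, the trees of a PPP with intensity $\int Q_\theta\,\nu(\dd\theta)$ form an eternal system, and $\P[L_t\leq y]=\e^{-F_\nu(t,y)}$. Up to mixing, there are no other eternal systems.

\begin{theo}\label{t:eternal}
For every eternal system there is a random $\nu\in\mathcal N$ such that, given $\nu$, the system has the law of the superposition of a PPP of trees with intensity $\int Q_\theta\,\nu(\dd\theta)$.
\end{theo}

\subsection{Convergence of time averages}\label{ss:conv}
Under moment assumptions, the equilibria describe the long-time behavior of systems started from a deterministic configuration. We use the vague topology on counting measures.

\begin{theo}\label{t:conv}
Suppose that $\mu$ has a finite mean, that its support is unbounded above, and that $\gamma(\theta)<\infty$ for all $\theta>0$. Let $\pi_0$ be any configuration with $\sum_{x\in\pi_0}\e^{\theta_0x}<\infty$ for some $\theta_0>0$. Then the laws of $\pi_t$ seen from the leader, averaged over $0\leq t<n$, form a tight sequence. Every limit point is a mixture of the laws $\mathcal E_\theta$ and, if $N\equiv1$, of the single particle.
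\end{theo}

We do not treat lattice motions, deaths, or convergence without averaging.

\section{Proofs: Construction and uniqueness}\label{s:hom}
Let $u_n(x)$ be the probability that a particle at $x$ has a descendant in $(0,\infty)$ after $n$ generations. It is non-decreasing in $x$. The letters $c,C$ denote positive constants which may change from line to line.

In this section we assume~\eqref{e:norm}. Then, for a population started from one particle at $0$, the process $\Sigma_n$ is a martingale with mean $1$. We also have the many-to-one formula~\cite{Lyo}:
\begin{equation}\label{e:mto}
\E\sum_{p\in\omega_n}\Phi(\omega,p)=\sE\big[\e^{-S_n}\Phi(\omega,p)\big].
\end{equation}
On the right, $p$ is reached by $n$ i.i.d.\ steps with law $\sP$, and $p$ and the non-distinguished children start independent branching random walks.

\subsection{Random walk estimates}
Let $V$ be the renewal measure of the strict ascending ladder heights of $S$ under $\sP$, and let
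\[
U(\dd w)=\sum_{k\geq0}\sP[S_1\leq0,\ldots,S_k\leq0,\ -S_k\in\dd w].
\]
By time reversal, $U$ is the renewal measure of the weak descending ladder heights. So both $U$ and $V$ give uniformly bounded mass to unit intervals; see~\cite[Chapters XI, XII]{Fel}.

Since $\e^{z_{c'}}\ind_{z_c>w}\leq\e^{z_c}\ind_{z_c>w}+\e^{z_{c'}}\ind_{z_{c'}>w}$, assumptions (A1) and (A2) give
\begin{equation}\label{e:B}
\sE[B;X>w]\leq 2\,\E\Big[N\sum_{c}\e^{z_c}\ind_{z_c>w}\Big]=C\,\sP[X>w],\qquad w\in[-\infty,\infty).
\end{equation}

\begin{lem}\label{l:ballot}
For $k\geq1$ and $y\geq0$,
\[
\sP\Big[\max_{j\leq k}S_j\leq y,\ S_k\geq-y\Big]\leq C(1+y)^3k^{-3/2}.
\]
\end{lem}
\begin{proof}
Let $k\geq6$ and $n=\lfloor k/3\rfloor$. On the event in question, the first $n$ partial sums are at most $y$. The partial sums of the last $n$ increments, read backward, are at least $-2y$. The sum of the remaining increments lies in an interval of length $2y$ determined by the others, which has probability at most $C(1+y)k^{-1/2}$ by the Kolmogorov--Rogozin inequality. It therefore suffices to show that
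\begin{equation}\label{e:WH}
\sP\Big[\max_{j\leq n}S_j\leq y\Big]\,\sP\Big[\min_{j\leq n}S_j\geq-2y\Big]\leq C(1+y)^2/n .
\end{equation}
Let $T$ be independent of $S$ with $\P[T=j]=n^{-1}(1-n^{-1})^j$ for $j\geq0$. As $\P[T\leq n]\geq1/2$, we may replace $n$ by $T$ on the left of~\eqref{e:WH} at the cost of a factor $4$. Put $M=\max_{j\leq T}S_j$. By the Wiener--Hopf factorization, $S_T-M$ is independent of $M$ and distributed as $\min_{j\leq T}S_j$. Splitting the path at the first time of its maximum, we obtain
\[
\sP[M\leq y,\ S_T-M\geq-2y]\leq n^{-1}V[0,y]\,U[0,2y]. \qedhere
\]
\end{proof}

\begin{lem}\label{l:lower}
Suppose that $\sE\e^{\lambda X}>1$ for all $\lambda>0$, and let $\eps>0$. There are $c,C$ such that for every $y\geq0$ there is $t\leq C(1+y)$ with $u_t(-y)\geq c\,\e^{-(1+2\eps)y}$.
\end{lem}
\begin{proof}
Let $A=\{|X|\leq b,\ B\leq b\}$, with $b$ so large that $\phi:=\sE[\e^{\eps X};A]>1$. Put $\sP'=\phi^{-1}\e^{\eps X}\ind_A\,\sP$. Since $\sE'\e^{-\eps X}<1$, we have $\sE'X>0$. By Wald's identity, the first passage time $\sigma$ of $S$ above $y$ satisfies $\sE'\sigma\leq C(1+y)$. Hence $\sP'[\sigma=t]\geq c/(1+y)$ for some $t\leq C(1+y)$.

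Let $A_t$ be the event that $\sigma=t$ and the first $t$ steps lie in $A$. On $A_t$ we have $S_j\leq y+b$ for $j\leq t$, so $\sP[A_t]\geq c\,\e^{-\eps y}/(1+y)$. Also, on $A_t$ the conditional mean of $\Sigma_t$ given the steps is at most $\sum_{j\leq t}\e^{S_j}B_j\leq tb\,\e^{y+b}$. By~\eqref{e:mto} and Jensen's inequality,
\[
u_t(-y)\geq\E\sum_{p\in\omega_t}\frac{\e^{x_p}}{\Sigma_t}\ind_{A_t}(p)=\sE\Big[\frac{\ind_{A_t}}{\Sigma_t}\Big]\geq \frac{c\,\e^{-(1+\eps)y}}{(1+y)^2}. \qedhere
\]
\end{proof}

\subsection{Invariant measures on lines}
For $\delta\geq0$ define the following function of a line:
\[
R_\delta=\sum_{k\geq1}\e^{-S_{k-1}-\delta(k-1)}B_k .
\]

\begin{lem}\label{l:lines}
{\rm(a)} If $\sE X\geq0$, then $W_*=\sP\otimes W_*$, and $R_0<\infty$ holds $W_*$-a.e.

{\rm(b)} Let $W\neq0$ be a measure on lines with $W=\sP\otimes W$. Suppose that $R_\delta<\infty$ holds $W$-a.e.\ and that $W[R_\delta\leq r]<\infty$ for all $r$. Then $\sE X+\delta\geq0$. If $\delta=0$, then $W$ is a multiple of $W_*$.
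\end{lem}
\begin{proof}
Replacing $X$ by $X+\delta$ does not affect~\eqref{e:B}, which is the only property of $B\geq 1$ that we use. So we take $\delta=0$ and write $R=R_0$.

\smallskip\noindent\textsc{Step 1.} Call a sequence of $k$ steps with $0<S_k\leq S_j$ for $1\leq j\leq k$ a \emph{block}. Put $H=S_k$ and $D=\sum_{j\leq k}\e^{-S_{j-1}}B_j$. For a concatenation of blocks,
\begin{equation}\label{e:blocks}
R=\sum_{i\geq1}\e^{-H_1-\cdots-H_{i-1}}D_i .
\end{equation}
We claim that
\begin{equation}\label{e:D}
\int_{H>y}D\,\dd\Lambda\leq C\,\Lambda[H>y],\qquad y\geq0 .
\end{equation}
Read backward, a block under $\Lambda$ is a random walk stopped at the time $\tau<\infty$ at which it first becomes positive. In these terms $H=S_\tau$ and $D\leq B_\tau+\sum_{1\leq j<\tau}\e^{S_j}B_j$. By~\eqref{e:B},
\[
\sE[B_\tau;H>y]=\int\sE[B;X>y+w]\,U(\dd w)\leq C\,\Lambda[H>y].
\]
A walk started at $-w\leq0$ can overshoot $0$ by more than $y$ only if one of its ladder steps starting in $[-w,0]$ exceeds $y$. This has probability at most $V[0,w]\,\Lambda[H>y]\leq C\e^{w/2}\Lambda[H>y]$. Finally,
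\[
\sE\sum_{1\leq j<\tau}\e^{S_j/2}B_j=\sE\Big[B\int_{w\geq X}\e^{(X-w)/2}\,U(\dd w)\Big]\leq C\,\sE B<\infty .
\]
Together these prove~\eqref{e:D}.

\smallskip\noindent\textsc{Step 2.} We prove (a). By~\eqref{e:blocks} and~\eqref{e:D}, $R$ has finite mean under $\Lambda^{\otimes\infty}$, so it is finite $W_*$-a.e. Next, put a step in front of a sequence charged by $\Lambda_-$. If the new total sum is positive, the result is a block. Otherwise it is a non-empty sequence charged by $\Lambda_-$. Thus $\sP\otimes\Lambda_-=\Lambda+\Lambda_--\delta_\varnothing$, where $\delta_\varnothing$ is the unit mass at the empty sequence. This gives $\sP\otimes W_*=W_*$.

\smallskip\noindent\textsc{Step 3.} Let $W$ be as in (b). Since $B\geq1$, finiteness of $R$ implies $S_k\to\infty$. Let $W^+$ be the restriction of $W$ to $\{S_j>0\text{ for all }j\geq1\}$. Split a line at the last minimum of $(S_j)_{j\geq0}$, and a line charged by $W^+$ at the last minimum of $(S_j)_{j\geq1}$. Using $W=\sP^{\otimes k}\otimes W$, we get
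\[
W=\Lambda_-\otimes W^+,\qquad W^+=\Lambda\otimes W^+ .
\]
In particular $W^+\neq0$. Write $h(r)=W^+[R\leq r]<\infty$.

We show that the mass $q$ of $\Lambda$ equals $1$. By~\eqref{e:D} and Markov's inequality, there is $b$ with $\Lambda[H>y]\leq2\Lambda[H>y,D\leq b]$ for all $y\geq0$. As $h$ is non-decreasing and $W^+=\Lambda\otimes W^+$, it follows that
\begin{equation}\label{e:dom}
\int h(r\e^{H})\,\dd\Lambda\leq2\int_{D\leq b}h(r\e^H)\,\dd\Lambda\leq2h(r+b)<\infty .
\end{equation}
Let $R^{(j)}(\ell,\mathfrak b)$ be the value of $R$ after a block $\mathfrak b$ has been inserted behind the first $j$ blocks of the line $\ell$. Since $W^+=\Lambda^{\otimes j}\otimes W^+$ for all $j$,
\[
h(r)=\iint\ind\{R^{(j)}(\ell,\mathfrak b)\leq r\}\,W^+(\dd\ell)\,\Lambda(\dd\mathfrak b).
\]
By~\eqref{e:blocks}, we have $R^{(j)}(\ell,\mathfrak b)\geq\e^{-H(\mathfrak b)}R(\ell)$, and $R^{(j)}(\ell,\mathfrak b)\to R(\ell)$ as $j\to\infty$. By~\eqref{e:dom}, the integrands are dominated by an integrable function. The reverse Fatou lemma gives $h(r)\leq q\,h(r)$ for all $r$. Hence $q=1$, that is, $\sE X\geq0$.

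\smallskip\noindent\textsc{Step 4.} Now put $j$ i.i.d.\ blocks in front of a fixed line with $R<\infty$. As $j\to\infty$, the new value of $R$ converges a.s.\ to the series~\eqref{e:blocks}. Fatou's lemma gives
\[
h(r)\geq\Lambda^{\otimes\infty}[R<r]\cdot W^+[R<\infty].
\]
So $W^+$ is a finite measure. Since $W^+=\Lambda^{\otimes j}\otimes W^+$ for all $j$, it is a multiple of $\Lambda^{\otimes\infty}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:hom}: existence}
Let $\sE X\geq0$. Under $\Gamma_s$, the conditional mean of $\Sigma_s$ given the marked particle and its line is at most $\e^{x_p}R_0$. The same argument applies at earlier times, and at later times by the martingale property. By Lemma~\ref{l:lines}(a), all $\Sigma_t$ are finite a.e. In particular, all $\omega_t$ are configurations.

Let $n\geq1$. By~\eqref{e:mto} and $W_*=\sP^{\otimes n}\otimes W_*$, the measure $\Gamma_t$ is obtained from $\Gamma_{t-n}$ by moving the mark to each descendant of the marked particle at time $t$ and summing. Hence, for all $s,t\in\Z$ and $g\geq0$,
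\begin{equation}\label{e:transport}
\int\sum_{p'\in\omega_t}g(\omega,p,p')\,\Gamma_s(\dd\omega,\dd p)=\int\sum_{p\in\omega_s}g(\omega,p,p')\,\Gamma_t(\dd\omega,\dd p').
\end{equation}
Indeed, both sides are the increasing limit, as $n\to\infty$, of the $\Gamma_{-n}$-integral of the sum of $g$ over all pairs $(p,p')$ descending from the marked particle.

Define $Q$ by~\eqref{e:Q}. Applying~\eqref{e:transport} to $g=\Phi\,\e^{x_p+x_{p'}}/(\Sigma_s\Sigma_t)$ shows that time $0$ in~\eqref{e:Q} can be replaced by any time $t$. So $Q$ is invariant under time shifts and evolves after each time $t$ by the branching rule. Clearly $Q^{0,y}=\e^{-y}Q$. Another application of~\eqref{e:transport} gives
\[
\int\sum_{p\in\omega_t}\Phi(\omega,p)\,Q(\dd\omega)=\int\Phi\,\dd\Gamma_t .
\]

It remains to check that $Q[L_0>0]<\infty$. Call a particle a \emph{record} if it lies strictly above all its ancestors. By~\eqref{e:W}, the records at any given time have intensity $\e^{-y}\dd y$ under $Q$. Every particle above $0$ at time $0$ descends from a record at some time $-k\leq0$ and some position $y>0$, along a path which never exceeds $y$. By~\eqref{e:mto} and Lemma~\ref{l:ballot}, a given record has such a descendant with probability at most $C\e^y(1+y)^3(1+k)^{-3/2}$. Therefore
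\[
Q[L_0>0]\leq\sum_{k\geq0}\int_0^\infty\min\big\{\e^{-y},\,C(1+y)^3(1+k)^{-3/2}\big\}\,\dd y
\leq C\sum_{k\geq0}\frac{\log^4(2+k)}{(1+k)^{3/2}}<\infty .
\]
Since $Q\neq0$ and $Q^{0,y}=\e^{-y}Q$, we have $Q[L_0>0]>0$. Normalizing $Q$ completes the construction.

\subsection{Proof of Theorem~\ref{t:hom}: uniqueness and non-existence}
Let $Q$ be a measure on trees with the branching property which satisfies~\eqref{e:hom}. By~\eqref{e:norm}, it is invariant under time shifts and $Q[L_t>y]=\e^{-y}$. Call a particle \emph{successful} if it has a descendant above $0$ at time $0$. A particle at time $0$ counts as its own descendant.

\smallskip\noindent\textsc{Step 1.} Let $\Gamma$ be the measure on marked trees given by $\int\Phi\,\dd\Gamma=\int\sum_{p\in\omega_0}\Phi(\omega,p)\,Q(\dd\omega)$. By~\eqref{e:hom}, the position and the line of the marked particle are distributed according to $\e^{-x}\dd x\otimes W$ for some measure $W\neq0$. The branching property at time $-n$, time invariance and~\eqref{e:mto} give $W=\sP^{\otimes n}\otimes W$. They also give the following property.
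\begin{quote}
$(*)$ Under $\Gamma$, given the history up to time $-n$, the ancestor of the marked particle at that time and the last $n$ steps, the marked particle and the non-distinguished children in these steps start independent branching random walks.
\end{quote}
Our aim is to verify the hypotheses of Lemma~\ref{l:lines}(b).

\smallskip\noindent\textsc{Step 2.} Let $K_n$ be the number of successful particles at time $-n$. Given the history up to time $-n$, it is a sum of independent indicators with mean
\[
a_n=\sum_{x\in\omega_{-n}}u_n(x).
\]
If $a_n\leq2$, then $K_n\geq1$ with conditional probability at least $a_n/3$. Hence
\begin{equation}\label{e:an}
\int_{a_n\leq2}K_n\,\dd Q=\int_{a_n\leq2}a_n\,\dd Q\leq3 .
\end{equation}
If $a_k>2$, then $K_k\geq2$ with conditional probability at least $1/3$, by Cantelli's inequality. For $k\geq n$ this implies $K_n\geq2$. Stop at the earliest time $-k\in[-n',-n]$ at which $a_k>2$, and let $n'\to\infty$. This gives
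\[
Q\Big[\sup_{k\geq n}a_k>2\Big]\leq3\,Q[K_n\geq2].
\]
The right-hand side tends to $0$, because $Q$ is carried by trees and $Q[K_0\geq1]=1$. So, $Q$-a.e., we have $a_k\leq2$ for all large $k$.

\smallskip\noindent\textsc{Step 3.} We show that, $W$-a.e., $B_k\leq k^6$ for all large $k$. It suffices to consider particles above $0$ at time $0$.

A particle at $x$ at time $-k$ is successful and has more than $k^2$ children with probability at most
\[
\E[N;N>k^2]\int u_{k-1}(x+z)\,\mu(\dd z)\leq Ck^{-2}u_k(x).
\]
By~\eqref{e:an}, the event that $a_k\leq2$ and such a particle exists has measure at most $Ck^{-2}$.

Call a particle \emph{overshadowed} if it lives at time $-k+1$ in a brood of size at most $k^2$ and has a sibling more than $4\log k$ to its right. The sum of $u_{k-1}(x)$ over the overshadowed particles is at most
\[
k^2\sum_{x\in\omega_{-k+1}}u_{k-1}(x-4\log k).
\]
For numbers $s_i\in[0,1]$ we have $\min\{1,\sum s_i\}\leq2(1-\prod(1-s_i))$. So the event that some overshadowed particle is successful has measure at most $2k^2Q[L_0>4\log k]=2k^{-2}$. The claim follows from Step~2 and the Borel--Cantelli lemma.

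\smallskip\noindent\textsc{Step 4.} We choose $\kappa\geq1$ and $\delta\geq0$ such that
\begin{equation}\label{e:kappa}
\gamma(\kappa)\leq-\kappa\delta\qquad\text{and}\qquad R_\delta<\infty\quad W\text{-a.e.}
\end{equation}
By strict convexity of $\gamma$, one of the following two cases occurs.

\smallskip\noindent\textsc{Case 1:} $\sE\e^{\lambda X}=\e^{\gamma(1+\lambda)}<1$ for some $\lambda>0$. Then $\sE X<0$. Put $\kappa=1+\lambda$, and take $\delta>0$ so small that $\gamma(\kappa)\leq-\kappa\delta$ and $\sE X+\delta<0$. Since $Q[L_{-k}>2\log k]=k^{-2}$, we have $S_k\geq-2\log k$ for all large $k$, $W$-a.e. Together with Step~3 this gives~\eqref{e:kappa}.

\smallskip\noindent\textsc{Case 2:} $\sE\e^{\lambda X}>1$ for all $\lambda>0$. Put $\kappa=1$, $\delta=0$ and $y_k=\frac54\log k$. Let $-8\log k\leq x\leq y_k$. The progeny of a particle at $x$ ever exceeds $2\log k$ with probability at most $\e^xk^{-2}$, by Doob's inequality for $\Sigma_n$. Counting the paths which stay below this level by~\eqref{e:mto} and Lemma~\ref{l:ballot}, we obtain
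\[
u_k(x)\leq C\e^xk^{-3/2}\log^3k .
\]
On the other hand, Lemma~\ref{l:lower} with $2\eps=1/100$ provides a time $t\leq T_k:=C\log k$ with $u_t(x-y_k)\geq c\,\e^xk^{-1.35}$. Hence, for large $k$,
\begin{equation}\label{e:compare}
u_k(x)\,\ind_{x\geq-8\log k}\leq\max_{0\leq t\leq T_k}u_t(x-y_k)\qquad\text{for all }x\in\R.
\end{equation}
(For $x>y_k$, the term with $t=0$ equals $1$.)

Apply~\eqref{e:compare} to every particle at time $-k$ and use the branching property. The event that some particle in $[-8\log k,\infty)$ at time $-k$ is successful has measure at most
\[
Q\Big[\max_{0\leq t\leq T_k}L_{-k+t}>y_k\Big]\leq(T_k+1)\,k^{-5/4}.
\]
This is summable in $k$. So, $W$-a.e., $S_k\geq8\log k$ for all large $k$. Step~3 again gives~\eqref{e:kappa}.

\smallskip\noindent\textsc{Step 5.} We show that $W[R_\delta\leq r]<\infty$. Let $J_n$ be the number of particles above $0$ at time $0$ which have the same ancestor at time $-n$ as the marked particle $p$.

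A particle at $x$ has, $j$ generations later, on average at most $\e^{\kappa x-\kappa\delta j}$ descendants above $0$. Here we used~\eqref{e:kappa}. The function $s\mapsto s^{1/\kappa}$ is concave and subadditive. So, under the conditioning in $(*)$ and for $x_p>0$, the mean of $J_n^{1/\kappa}$ is at most $\e^{x_p}R_\delta$. By Jensen's inequality, the conditional mean of $1/J_n$ is at least $(\e^{x_p}R_\delta)^{-\kappa}$.

The sum of $1/J_n$ over all particles above $0$ at time $0$ equals $K_n$. Thus~\eqref{e:an} yields
\[
\Gamma[0<x_p\leq1,\ R_\delta\leq r,\ a_n\leq2]\leq3(\e r)^{\kappa}.
\]
By Step~2 and Fatou's lemma, the condition $a_n\leq2$ can be dropped. This proves the claim.

\smallskip\noindent\textsc{Step 6.} We can now apply Lemma~\ref{l:lines}(b). It excludes Case~1. In Case~2 it shows that $\sE X\geq0$, that is, $\theta\in\Theta$, and that $W$ is a multiple of $W_*$.

Since $W$ is $\sigma$-finite and any two particles have a common ancestor, letting $n\to\infty$ in $(*)$ shows that $\Gamma$ is a multiple of $\Gamma_0$. In particular, $\Sigma_0<\infty$ holds $Q$-a.e. Therefore $\int\Phi\,\dd Q=\int\Phi\,\e^{x_p}\Sigma_0^{-1}\,\dd\Gamma$, and $Q$ is given by~\eqref{e:Q}. \qed

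\section{Proofs: Classification results}\label{s:class}
We drop the normalization~\eqref{e:norm}. We will use the following case of Deny's theorem~\cite{Den} on positive solutions of convolution equations. It applies because, by (A3), the support of $\delta_1\otimes\mu$ generates a dense subgroup of $\Z\times\R$.

\begin{theo}[Deny]\label{t:deny}
Let $g\colon\Z\times\R\to[0,\infty)$ be locally integrable, and suppose that $g(t+1,y)=m\int g(t,y-z)\,\mu(\dd z)$ for all $t$ and a.e.\ $y$. Then there is a unique measure $\nu_g$ on $\{\theta\in\R\colon\gamma(\theta)<\infty\}$ such that
\[
g(t,y)=\int\e^{t\gamma(\theta)-\theta y}\,\nu_g(\dd\theta)\qquad\text{for all $t$ and a.e.\ }y .
\]
\end{theo}

\subsection{Proof of Theorem~\ref{t:eternal}}
Let $\F_t$ be generated by the history up to time $t$, and put $\F_{-\infty}=\bigcap_t\F_t$. Let $Q$ be the conditional mean, given $\F_{-\infty}$, of the point process formed by the trees of the system. By a \emph{family} we mean the progeny of one particle living at time $-n$.

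\smallskip\noindent\textsc{Step 1.} We show that single particles in the remote past are negligible. More precisely, for all $t$ and $y$,
\begin{equation}\label{e:negl}
h_n:=\max_{x\in\pi_{-n}}u_{n+t}(x-y)=u_{n+t}(L_{-n}-y)\longrightarrow0\quad\text{in probability}.
\end{equation}

Let first $N\equiv1$, and take $y'>y$. If the leader at time $-n$ is above $y$ at time $t$, then either $L_t>y'$ or this particle lands in $(y,y']$. The latter probability tends to $0$ by the Kolmogorov--Rogozin inequality. So $\limsup_n\E h_n\leq\P[L_t>y']$, and we let $y'\to\infty$.

Otherwise, choose $a$ with $c:=\P[N\geq2,\ z_1\geq-a,\ z_2\geq-a]>0$. Let $E_n$ be the event that two children of the leader at time $-n$ both have descendants above $y-a$ at time $t+1$. Then $\P[E_n]\geq c\,\E h_n^2$. Each $E_n$ that occurs gives a branch point in the genealogy of the finitely many particles above $y-a$ at time $t+1$. So only finitely many $E_n$ occur, and $\P[E_n]\to0$. This proves~\eqref{e:negl}.

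From now on, $n\to\infty$ along a subsequence on which~\eqref{e:negl} holds a.s.\ for all $t$ and $y$.

\smallskip\noindent\textsc{Step 2.} Fix $t$ and $y$. Let $\Phi$ be a $[0,1]$-valued function of the set of particles above $y$ at time $t$ and of their last displacements, with $\Phi(\varnothing)=0$. We claim that, a.s.,
\begin{equation}\label{e:fam}
\sum_{x\in\pi_{-n}}\E[\Phi(\text{family of }x)\mid\F_{-n}]\longrightarrow\int\Phi\,\dd Q<\infty .
\end{equation}
Let $K_n$ be the number of families having a particle above $y$ at time $t$. Then $K_n\leq K:=\pi_t(y,\infty)<\infty$. Given $\F_{-n}$, the variable $K_n$ is a sum of independent indicators, and its mean $a_n$ is finite because $K_n$ is. Chebyshev's inequality gives $\P[K\geq a_n/2\mid\F_{-n}]\geq1-4/a_n$. For each $j$ we have $\P[K\geq j\mid\F_{-n}]\to\P[K\geq j\mid\F_{-\infty}]$, and this limit tends to $0$ as $j\to\infty$. It follows that $\sup_na_n<\infty$ a.s., and hence $\sup_n\E[K_n^2\mid\F_{-n}]<\infty$ a.s.

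Let $Y_n\leq K_n$ be the sum of $\Phi$ over the families. For all large $n$ it equals the sum $Y$ of $\Phi$ over the trees. By Hunt's lemma, $\E[Y_n\wedge j\mid\F_{-n}]\to\E[Y\wedge j\mid\F_{-\infty}]$ a.s.\ for every $j$. The bound on second moments allows us to remove the truncation, and~\eqref{e:fam} follows.

In particular, $Q[L_t>y]<\infty$ a.s. The tree to which a particle belongs is determined by its past, and $\F_{-\infty}\subset\F_t$. So $Q$ a.s.\ has the branching property.

\smallskip\noindent\textsc{Step 3.} Let $f$ be a finite sum of functions $a\ind_{(b,\infty)}$ with rational $a>0$ and $b\geq0$. Put $u_n^f(x)=1-\E_x\exp(-\sum_{x'\in\omega_n}f(x'))$, where the population starts from one particle at $x$. This function is non-decreasing, and $u^f_n\leq u_n$. Define
\begin{align*}
g_n(t,y)&=\sum_{x\in\pi_{-n}}u^f_{n+t}(x-y),\\
g(t,y)&=\int\Big(1-\exp\Big(-\sum_{x\in\omega_t}f(x-y)\Big)\Big)\,Q(\dd\omega).
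\end{align*}
By~\eqref{e:fam}, a.s.\ $g_n(t,y)\to g(t,y)$ for all rational $y$. By monotonicity, the same holds at all continuity points of $g(t,\cdot)$. Using~\eqref{e:negl} and backward martingale convergence, we get, for rational $y$,
\[
\E\Big[\exp\Big(-\sum_{x\in\pi_t}f(x-y)\Big)\Bigm|\F_{-\infty}\Big]=\lim_n\prod_{x\in\pi_{-n}}\big(1-u^f_{n+t}(x-y)\big)=\e^{-g(t,y)}.
\]
These Laplace functionals determine the law of a configuration. So, given $\F_{-\infty}$, each $\pi_t$ is distributed as the time-$t$ configuration of a PPP of trees with intensity $Q$. By the branching property, the same is true of the whole system. In particular, $Q\neq0$.

\smallskip\noindent\textsc{Step 4.} We show that, a.s.,
\begin{equation}\label{e:conv}
Q^{t+1,y}=m\int Q^{t,y-z}\,\mu(\dd z)\qquad\text{for all }t\text{ and }y .
\end{equation}
Condition on the broods of the particles living at time $-n$. For $b>0$, let $h'_n=\max_{x\in\pi_{-n}}u_{n+t}(x+b-y)$, which tends to $0$. The Bonferroni inequalities and (A2) give
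\[
(m-h'_n\E N^2)\int_{z\leq b}g_n(t,y-z)\,\mu(\dd z)\leq g_n(t+1,y)\leq m\int g_n(t,y-z)\,\mu(\dd z).
\]
To control the range $z>b$, we move the large displacement from the first generation to the last. In each family, take the leader at time $t$ and its first child. The displacement of this child has law $\mu$ and is independent of the position of its parent. Therefore
\[
\int_{z>b}g_n(t,y-z)\,\mu(\dd z)\leq\sum_{x\in\pi_{-n}}\P[\text{the family of }x\text{ lies in }A_b\mid\F_{-n}],
\]
where $A_b$ is the event that some particle above $y$ at time $t+1$ has last displacement greater than $b$. By~\eqref{e:fam}, the right-hand side converges to $Q[A_b]$. (We take $y$ and $b$ rational here, and handle other $y$ by monotonicity.) By dominated convergence, $Q[A_b]\to0$ as $b\to\infty$.

Letting $n\to\infty$ and then $b\to\infty$, we obtain
\[
g(t+1,y)=m\int g(t,y-z)\,\mu(\dd z)
\]
for all but countably many $y$. Both sides are right-continuous in $y$ by monotone convergence, so the identity holds for all $y$. As $f$ and $t$ are arbitrary, the two sides of~\eqref{e:conv} have the same one-time marginals. Both have the branching property, so they are equal.

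\smallskip\noindent\textsc{Step 5.} Fix a realization of $Q$. For a measurable set $E$ of trees contained in some $\{L_s>a\}$, the function $(t,y)\mapsto Q^{t,y}[E]$ is locally bounded. By~\eqref{e:conv} it satisfies the hypothesis of Theorem~\ref{t:deny}. Let $\nu_E$ be its representing measure, and put $\nu=\nu_{\{L_0>0\}}$.

By monotonicity in $y$, we have $Q[L_t>y]=F_\nu(t,y)$ for all $t,y$. This tends to $0$ as $y\to\infty$, so $\nu$ is carried by $(0,\infty)$. The uniqueness in Theorem~\ref{t:deny} shows that $\nu_E$ is countably additive in $E$ and that $\nu_{\{L_s>a\}}(\dd\theta)=\e^{s\gamma(\theta)-\theta a}\nu(\dd\theta)$. Since the space of trees is standard Borel, we can disintegrate. There is a kernel $Q_{(\theta)}$ with $Q_{(\theta)}[L_s>a]=\e^{s\gamma(\theta)-\theta a}$ such that, for each $\Phi\geq0$,
\begin{equation}\label{e:disint}
\int\Phi\,\dd Q^{t,y}=\int\e^{t\gamma(\theta)-\theta y}\Big(\int\Phi\,\dd Q_{(\theta)}\Big)\,\nu(\dd\theta)\qquad\text{for all $t$ and a.e.\ }y .
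\end{equation}

The branching property amounts to countably many identities between integrals of bounded functions supported in sets $\{L_s>a\}$. These identities hold for every $Q^{t,y}$. By uniqueness in~\eqref{e:disint}, they hold for $Q_{(\theta)}$, for $\nu$-a.e.\ $\theta$.

Similarly, applying~\eqref{e:disint} to shifts of $\Phi$ gives, for each $(s,a)$,
\[
Q_{(\theta)}^{s,a}=\e^{s\gamma(\theta)-\theta a}\,Q_{(\theta)}\qquad\text{for $\nu$-a.e.\ }\theta .
\]
For fixed $\theta$, the pairs $(s,a)$ satisfying this relation form a subgroup of $\Z\times\R$. By Fubini's theorem, for $\nu$-a.e.\ $\theta$ this subgroup has full measure, so it is the whole group.

Theorem~\ref{t:hom} now shows that $\theta\in\Theta$ and $Q_{(\theta)}=Q_\theta$ for $\nu$-a.e.\ $\theta$. Thus $\nu\in\mathcal N$ and, by~\eqref{e:disint}, $Q=\int Q_\theta\,\nu(\dd\theta)$. Together with Step~3, this completes the proof. \qed

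\subsection{Proof of Theorem~\ref{t:main}}
Mixtures of the laws $\mathcal E_\theta$ are equilibria by~\eqref{e:hom}. Conversely, take an equilibrium with infinitely many particles. By Kolmogorov's extension theorem, there is a random history $(\pi_t)_{t\in\Z}$ with $L_0=0$ which is stationary as seen from the leader and has this equilibrium as its marginal. Let $\mathcal G_t$ be generated by the history up to time $t$ seen from $L_t$. Given $\mathcal G_t$, the future seen from $L_t$ evolves by the branching rule.

This is not yet an eternal system, because the origin depends on the position of the leader at time $0$. We first construct a better origin.

\smallskip\noindent\textsc{Step 1.} Fix $\eps\in(0,1/2)$. Let $q_n^-$ and $q_n^+$ be the conditional $\eps$- and $(1-\eps)$-quantiles of $L_n$ given $\mathcal G_0$. We show that the sequence $\Delta_n=q_n^+-q_n^-$ is tight. Put $y=q_n^+-1$. Then
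\begin{equation}\label{e:quant}
\P[L_n\leq q_n^-\mid\mathcal G_0]\geq\eps,\qquad\P[L_n>y\mid\mathcal G_0]\geq\eps .
\end{equation}

\noindent\textsc{Case 1:} $N\equiv1$. Given $\mathcal G_0$, the particles are independent. By the first inequality in~\eqref{e:quant}, the mean number of particles above $q_n^-$ at time $n$ is at most $\log(1/\eps)$. Choose an integer $j\geq2\eps^{-1}\log(1/\eps)$, and let $G_n$ be the distance from the leader to the $j$-th particle at time $n$. By Markov's inequality, the $j$-th particle is above $q_n^-$ with conditional probability at most $\eps/2$. Hence
\[
\P[G_n>\Delta_n-1\mid\mathcal G_0]\geq\eps/2 .
\]
The law of $G_n$ does not depend on $n$, so $(\Delta_n)$ is tight.

\smallskip\noindent\textsc{Case 2:} $\P[N\geq2]>0$. Put $\zeta=\eps/4$ and let $j$ be a large integer. Choose $k$ and $a$ such that, with probability at least $1-\zeta$, a particle at $0$ has at least $j$ descendants in $[-a,\infty)$ after $k$ generations. With $s_x=u_n(x-y)$, we have $\sum_{x\in\pi_0}s_x\geq\eps$ by~\eqref{e:quant}, and
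\[
\P[L_{n+k}\leq y-a\mid\mathcal G_0]\leq\prod_{x\in\pi_0}\big(\zeta+(1-\zeta)(1-s_x)^j\big).
\]
If some $s_x\geq j^{-1/2}$, the product is at most $\zeta+\e^{-\sqrt j}$. Otherwise $(1-s_x)^j\leq1-\sqrt j\,s_x/2$ for all $x$, and the product is at most $\e^{-\eps\sqrt j/4}$. For large $j$, both bounds are below $\eps/2$. Hence
\[
\P[L_{n+k}-L_n>\Delta_n-a-1\mid\mathcal G_0]\geq\eps/2 .
\]
The law of $L_{n+k}-L_n$ does not depend on $n$, so $(\Delta_n)$ is again tight.

\smallskip\noindent\textsc{Step 2.} Let $O_n$ be the sum of $L_{-n}$ and the conditional median of $L_0-L_{-n}$ given $\mathcal G_{-n}$. By Step~1 and stationarity, the sequence $(O_n)$ is tight. So a subsequence converges stably~\cite{JM} to a random variable $O$ on an extension of the probability space. This means that $\E\,\varphi(\pi,O_n)\to\E\,\varphi(\pi,O)$ for every bounded measurable $\varphi$ which is continuous in its second argument.

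For $n\geq-t$, the variable $O_n-L_t$ is $\mathcal G_t$-measurable. So, given $\mathcal G_t$ and $O_n-L_t$, the future seen from $L_t$ evolves by the branching rule. By stable convergence, the same holds with $O$ in place of $O_n$. Therefore the history translated by $-O$ is an eternal system. From now on we measure positions from $O$. Let $\nu$ be the random measure given by Theorem~\ref{t:eternal}.

\smallskip\noindent\textsc{Step 3.} Let $v_+$ and $v_-$ be the essential supremum and infimum of $v(\theta)$ with respect to $\nu$. We have
\[
\P[L_t\leq wt\mid\nu]=\exp\Big(-\int\e^{t\theta(v(\theta)-w)}\,\nu(\dd\theta)\Big).
\]
Since $\nu$ is finite, it follows that $L_t/t\to v_\pm$ in probability as $t\to\pm\infty$. By stationarity, $L_t-L_0$ and $L_0-L_{-t}$ have the same law. Hence $v_+$ and $v_-$ have the same law. As $v_-\leq v_+$, they are a.s.\ equal.

The function $v$ is injective on $\Theta$, so $\nu=Z\delta_\theta$ for some random $Z>0$ and $\theta\in\Theta$. By~\eqref{e:hom}, the factor $Z$ amounts to a translation. Thus, given $\theta$, the system is a random translate of $\pi^\theta$, and the equilibrium is a mixture of the laws $\mathcal E_\theta$. The mixing measure is determined by the equilibrium, because $v(\theta)$ is the limit in probability of $(L_t-L_0)/t$. \qed

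\subsection{Proof of Corollary~\ref{c:fixed}}
Sufficiency follows from~\eqref{e:hom}. For necessity, extend $\pi_0$ to an eternal system which is stationary in the frame moving at speed $w$. The law of $L_t-wt$ does not depend on $t$. As in Step~3 above, this gives $v_-=v_+=w$. So $\nu=Z\delta_\theta$, where $\theta$ is the unique point of $\Theta$ with $v(\theta)=w$. Given $Z$, the system is $\pi^\theta$ translated by $\theta^{-1}\log Z$. \qed

\section{Proof of the convergence result}\label{s:conv}
We prove Theorem~\ref{t:conv}. Let $\mathcal K_D$ be the set of configurations with leader at $0$ and $\omega(-s,0]\leq D^s$ for all integers $s\geq1$. It is vaguely compact.

\smallskip\noindent\textsc{Step 1.} We have $\E\sum_{x\in\pi_t}\e^{\theta_0x}\leq C\e^{Ct}$, so $\E L_t\leq C(1+t)$. Also, $L_{t+1}-L_t$ is at least the displacement of the first child of the leader, which is integrable. Hence
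\[
\E\sum_{t<2n}|L_{t+1}-L_t|\leq Cn .
\]
Let $t$ be uniform on $\{0,\ldots,n-1\}$ and independent of the system, and let $w\geq1$. By the Hardy--Littlewood maximal inequality,
\[
\P[L_{t+s}-L_t>ws\text{ for some }1\leq s\leq n]\leq C/w .
\]
Put $r=\mu(w+1,\infty)>0$. Suppose that, for some $s\leq n$, there are more than $wr^{-s}$ particles in $(L_t-s,L_t]$ at time $t$. Following first children, we see that $L_{t+s}-L_t>ws$ with conditional probability at least $1-\e^{-w}$. So, outside an event of probability $C/w$,
\[
\pi_t(L_t-s,L_t]\leq wr^{-s}\qquad\text{for all }s\leq n .
\]
Next, $\E|L_t|\leq Cn$. By Markov's inequality, $\sum_{x\in\pi_t}\e^{\theta_0(x-L_t)}\leq\e^{wn}$ outside an event of probability $C/w$. This gives $\pi_t(L_t-s,L_t]\leq\e^{(w+\theta_0)s}$ for all $s>n$.

Thus, for every $\eps>0$ there is $D$ such that all the averaged laws give mass at least $1-\eps$ to $\mathcal K_D$. In particular, they are tight.

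\smallskip\noindent\textsc{Step 2.} In a configuration from $\mathcal K_D$, the probability that some particle below $-a$ has a child above $y$ is at most
\[
m\sum_{s\geq \lfloor a\rfloor}D^{s+1}\mu(y+s,\infty).
\]
This tends to $0$ as $a\to\infty$, because $\mu$ has all positive exponential moments. Hence the transition kernel of the configuration seen from the leader is weakly continuous on each $\mathcal K_D$. The Krylov--Bogoliubov argument, applied on these compact sets, shows that every limit point of the averaged laws is an equilibrium. Theorem~\ref{t:main} and the description of finite equilibria preceding it complete the proof. \qed

\begin{thebibliography}{99}
\bibitem{ABBS} E.~A\"id\'ekon, J.~Berestycki, \'E.~Brunet and Z.~Shi. Branching Brownian motion seen from its tip. \emph{Probab. Theory Related Fields} 157 (2013).
\bibitem{AA} L.-P.~Arguin and M.~Aizenman. On the structure of quasi-stationary competing particle systems. \emph{Ann. Probab.} 37 (2009).
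\bibitem{ABK} L.-P.~Arguin, A.~Bovier and N.~Kistler. The extremal process of branching Brownian motion. \emph{Probab. Theory Related Fields} 157 (2013).
\bibitem{BR} B.~M.~Brown and S.~I.~Resnick. Extreme values of independent stochastic processes. \emph{J. Appl. Probab.} 14 (1977).
\bibitem{CGS} X.~Chen, C.~Garban and A.~Shekhar. The fixed points of branching Brownian motion. \emph{Probab. Theory Related Fields} 185 (2023).
\bibitem{DH} F.~M.~Dekking and B.~Host. Limit distributions for minimal displacement of branching random walks. \emph{Probab. Theory Related Fields} 90 (1991).
\bibitem{Den} J.~Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{S\'eminaire Brelot--Choquet--Deny, Th\'eorie du potentiel} 4 (1959--1960), expos\'e 5.
\bibitem{EK} S.~Engelke and Z.~Kabluchko. Max-stable processes and stationary systems of L\'evy particles. \emph{Stochastic Process. Appl.} 125 (2015); arXiv:1412.7444.
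\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Second edition, Wiley, 1971.
\bibitem{JM} J.~Jacod and J.~M\'emin. Sur un type de convergence interm\'ediaire entre la convergence en loi et la convergence en probabilit\'e. \emph{S\'eminaire de Probabilit\'es XV}, Springer, 1981.
\bibitem{Kab} Z.~Kabluchko. Persistence and equilibria of branching populations with exponential intensity. \emph{J. Appl. Probab.} 49 (2012).
\bibitem{Kal} O.~Kallenberg. Stability of critical cluster fields. \emph{Math. Nachr.} 77 (1977).
\bibitem{Lig} T.~M.~Liggett. Random invariant measures for Markov chains, and independent particle systems. \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978).
\bibitem{Lyo} R.~Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, Springer, 1997.
\bibitem{Mad} T.~Madaule. Convergence in law for the branching random walk seen from its tip. \emph{J. Theoret. Probab.} 30 (2017).
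\bibitem{RA} A.~Ruzmaikina and M.~Aizenman. Characterization of invariant measures at the leading edge for competing particle systems. \emph{Ann. Probab.} 33 (2005).
\bibitem{Sch} I.~Scheffel. Maxima of stationary systems of randomly time-changed L\'evy particles. arXiv:2604.11434.
\bibitem{Shk} M.~Shkolnikov. Competing particle systems evolving by i.i.d.\ increments. \emph{Electron. J. Probab.} 14 (2009).
\bibitem{Sto} S.~A.~Stoev. On the ergodicity and mixing of max-stable processes. \emph{Stochastic Process. Appl.} 118 (2008).
\bibitem{Tan} H.~Tanaka. Time reversal of random walks in one dimension. \emph{Tokyo J. Math.} 12 (1989).
\end{thebibliography}

\end{document}
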